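\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=26mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\newcommand{\N}{\mathbb N}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\G}{\mathcal G}
\newcommand{\M}{\mathcal M}
\newcommand{\R}{\mathcal R}
\newcommand{\cc}{\mathfrak c}
\newcommand{\one}{\mathbf 1}
\newcommand{\ba}{\operatorname{ba}}
\newcommand{\dom}{\operatorname{dom}}

\title{Uniform Boundedness on Boolean Algebras\\
\Large A Negative Answer to Valdivia's Question on Nikod\'ym Sets}
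\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Boolean algebra has the Nikod\'ym property if every pointwise bounded family of bounded additive measures on it is uniformly bounded. It has the strong Nikod\'ym property if every increasing countable covering has a member on which pointwise boundedness already suffices. Valdivia asked in 2013 whether the first property implies the second. We construct in ZFC a counterexample of cardinality continuum. A reflection lemma and a closed summation lemma show that the Nikod\'ym property passes to suitable weighted sums of Boolean algebras. We apply this result twice, starting from a probability algebra with a distinguished family of events: their averages uniformly approximate every event of small weight, while any $n$ of them are jointly independent of a fixed random sign. The simple functions on the resulting algebra form a barrelled space that is not suprabarrelled. The algebra also carries a bounded measure with values in a metrizable (LF)-space whose range lies in none of the defining steps.
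\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

This paper asks how much of a Boolean algebra is needed to detect that a family of measures is unbounded. The Nikod\'ym--Grothendieck theorem~\cite[Theorem~I.3.1]{DU} says that on a $\sigma$-algebra, a family of bounded additive measures which is bounded at each event is bounded in norm. Valdivia~\cite{V79} proved more. Whenever the $\sigma$-algebra is written as an increasing union of countably many subfamilies, boundedness at the events of one of these subfamilies is enough. The two conclusions are called the Nikod\'ym property and the strong Nikod\'ym property. The second is the one used to localize a bounded measure with values in an (LF)-space in a single Fr\'echet step.

Neither property requires $\sigma$-completeness. Schachermayer~\cite{Sch} proved the Nikod\'ym property for the algebra of Jordan measurable sets. Valdivia~\cite{V13} proved the strong property for that algebra, and asked whether every algebra with the Nikod\'ym property has the strong one. Later work enlarged the positive evidence. A still stronger property, formulated for webs, holds for $\sigma$-algebras~\cite{KLP,LMM} and for the Jordan algebra~\cite{LA}. Ferrando, L\'opez-Alfonso and L\'opez-Pellicer~\cite{FLL} obtained partial positive answers. The question is the subject of the survey~\cite{Survey} and, as far as we know, has remained open. Theorem~\ref{thm:main} answers it negatively, without additional set-theoretic assumptions.

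The construction has a parallel in Reggiolli Teixeira's work on measure extension in convergence groups~\cite{RT}. There, topological arguments are replaced by reflection principles, which detect a failure of uniformity on a sequence of blocks, and by closed countable summation, which assembles countably many vanishing rows of errors. An example in \cite[Section~8]{RT}, built from arrays with finitely many nonzero entries in each row, satisfies block reflection and summation but fails reflection for matrices. Valdivia's question has the same shape: the Nikod\'ym property concerns one sequence of measures, and the strong property concerns a matrix of them. We construct an algebra with a block reflection principle and a summation principle, together with a matrix of measures whose values at each element are row-finite outside finitely many rows. We use this terminology and this pattern from \cite{RT}, but none of its theorems.

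The summation result, Theorem~\ref{thm:sum}, concerns Boolean algebras equipped with subadditive weights. If the factors have the Nikod\'ym property and their elements of small weight are uniformly norming, then the sequences whose weights tend to zero form an algebra with the Nikod\'ym property. This is a gliding hump argument, close to those known for Jordan measurable sets~\cite{Sch} and for sets of density zero~\cite{DFP}.

The main difficulty is to reconcile row-finiteness with the Boolean operations. For linear spaces the corresponding phenomenon is well known from metrizable (LF)-spaces~\cite{SN}. But a measure that vanishes on two events need not vanish on their intersection. Talagrand~\cite{Tal} met a similar obstacle in constructing a Grothendieck algebra without the Nikod\'ym property, and used the continuum hypothesis to deal with countably many events at a time. Theorem~\ref{thm:block} treats all the necessary events at once. It gives a probability algebra with a family of events, called shares, any $n$ of which are jointly independent of a fixed random sign. Every event of small weight is uniformly close to an average of a fixed number of shares, again of small weight.

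This part draws on ideas from the theory of privacy and secret sharing. Each event is recorded by many slightly biased bits, as in Warner's randomized response~\cite{War}. The bias is hidden from small coalitions by matching moments of low degree, in the spirit of bounded indistinguishability~\cite{BIVW}. The finite probability laws are prepared in Section~\ref{sec:laws} and assembled in Section~\ref{sec:block}. Two applications of the summation theorem give the counterexample in Section~\ref{sec:main}, and Section~\ref{sec:cor} records the consequences for barrelled spaces and vector measures.

\section{Weighted Boolean algebras and the summation principle}\label{sec:sum}

We work in ZFC with real scalars, and $\N=\{1,2,\ldots\}$. For a Boolean algebra $\B$, let $\ba(\B)$ be the space of bounded finitely additive measures, with variation $|\nu|$ and norm $\|\nu\|=|\nu|(1)$. It is the dual of the space $S(\B)$ spanned by the indicators $\one_a$ on the Stone space of $\B$, with the supremum norm. We have
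\begin{equation}\label{eq:variation}
 |\nu|(x)\le2\sup_{a\le x}|\nu(a)|\qquad(x\in\B).
\end{equation}
By Stone's theorem, it makes no difference whether we consider Boolean algebras or algebras of sets.

\begin{definition}[Nikod\'ym sets]\label{def:nikodym}
A subset $\mathcal S\subseteq\B$ is a \emph{Nikod\'ym set} if every family $\M\subseteq\ba(\B)$ with $\sup_{\nu\in\M}|\nu(a)|<\infty$ for each $a\in\mathcal S$ is norm bounded. The algebra has the \emph{Nikod\'ym property} if $\B$ is a Nikod\'ym set. It has the \emph{strong Nikod\'ym property} if every increasing sequence of subsets with union $\B$ has a term which is a Nikod\'ym set.
\end{definition}

Every $\sigma$-algebra of sets has the Nikod\'ym property~\cite[Theorem~I.3.1]{DU}. So does each of its quotients, since composition with the quotient map preserves the norm of a measure.

For $c>0$, a subset $\mathcal S\subseteq\B$ is \emph{$c$-norming} if $\sup_{a\in\mathcal S}|\nu(a)|\ge c\|\nu\|$ for every $\nu\in\ba(\B)$. By the Hahn--Banach theorem, its indicators then span a dense subspace of $S(\B)$.

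\begin{lemma}[Norming by approximation]\label{lem:norming}
Let $K>0$. Suppose that for each $a\in\B$ there are finitely many $s_j\in\mathcal S$ and scalars $c_j$ with
\[
 \sum_j|c_j|\le K,\qquad
 \Bigl\|\one_a-\sum_jc_j\one_{s_j}\Bigr\|_\infty\le\frac18.
\]
Then $\mathcal S$ is $3/(8K)$-norming.
\end{lemma}
\begin{proof}
For each $a$ we have $|\nu(a)|\le K\sup_{s\in\mathcal S}|\nu(s)|+\|\nu\|/8$. By \eqref{eq:variation}, the supremum of the left side is at least $\|\nu\|/2$.
\end{proof}

\begin{definition}[Weights and null sums]\label{def:weight}
A \emph{weight} on $\B$ is a map $w:\B\to[0,1]$ such that
\[
 w(0)=0,\qquad w(a^c)=w(a),\qquad w(a\wedge b)\le w(a)+w(b).
\]
The last bound then also holds for $a\vee b$ and $a\setminus b$. The \emph{null sum} of a sequence of weighted algebras $(\B_i,w_i)$ is the subalgebra
\[
 \Bigl\{a\in\prod_i\B_i:\ w_i(a_i)\to0\Bigr\}
\]
of their product. The sequence is \emph{uniformly norming} if for every $\varepsilon>0$ there are $c>0$ and $i_0$ such that $\{a\in\B_i:w_i(a)\le\varepsilon\}$ is $c$-norming for all $i\ge i_0$.
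\end{definition}

For the rest of this section, $\A$ is the null sum of $(\B_i,w_i)$, and $\M\subseteq\ba(\A)$ is bounded at each element of $\A$. For $y\in\B_i$, write $\iota_i(y)\in\A$ for the element with coordinate $y$ at $i$ and $0$ elsewhere.

\begin{lemma}[Closed countable summation]\label{lem:summation}
Let $h^j\in\A$, $j\in\N$, be pairwise disjoint, with $h^j_i=0$ for $i<j$ and $w_i(h^j_i)\le2^{-j}$ for all $i$. Then $\sup_{\nu\in\M}\sup_j|\nu(h^j)|<\infty$.
\end{lemma}
\begin{proof}
For $E\subseteq\N$, put $h^E_i=\bigvee_{j\in E,\,j\le i}h^j_i$. For every $J$,
\[
 w_i(h^E_i)\le\sum_{j\le J}w_i(h^j_i)+2^{-J}.
\]
The finite sum tends to zero as $i\to\infty$, so $h^E\in\A$. The map $E\mapsto h^E$ preserves disjointness and finite unions. Hence the maps $E\mapsto\nu(h^E)$, $\nu\in\M$, form a pointwise bounded subset of $\ba(\mathcal P(\N))$. This subset is norm bounded, and $h^{\{j\}}=h^j$.
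\end{proof}

Call $x\in\A$ \emph{unbounded} if $\sup_{\nu\in\M}|\nu|(x)=\infty$. If the join of two elements is unbounded, then so is one of them.

\begin{lemma}[Reflection to small blocks]\label{lem:reflection}
Suppose that every $\B_i$ has the Nikod\'ym property and that the sequence is uniformly norming. Let $x\in\A$ be unbounded and let $j\in\N$. There are $h\le x$ in $\A$ and $\nu\in\M$ such that $x\setminus h$ is unbounded and
\[
 h_i=0\quad(i<j),\qquad w_i(h_i)\le2^{-j}\quad(i\in\N),\qquad|\nu(h)|\ge j.
\]
\end{lemma}
\begin{proof}
Put $\varepsilon=2^{-j}/3$, and take $c,i_0$ from Definition~\ref{def:weight}. Choose $J\ge\max\{j,i_0\}$ with $w_i(x_i)\le\varepsilon$ for $i\ge J$. Let $x'$ be obtained from $x$ by replacing the coordinates below $J$ with $0$. For each $i$, the measures $\nu\circ\iota_i$, $\nu\in\M$, are pointwise bounded on $\B_i$, hence norm bounded. Thus $x\setminus x'$ is not unbounded, and $x'$ is unbounded.

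Put $R=j+\sup_{\nu\in\M}|\nu(x')|<\infty$. By \eqref{eq:variation}, there are $\nu\in\M$ and $a\le x'$ with $|\nu(a)|>R+4R/c$. We claim that there is $y\in\A$ with
\begin{equation}\label{eq:hump}
 y\le x',\qquad w_i(y_i)\le2\varepsilon\quad(i\in\N),\qquad|\nu(y)|\ge R.
\end{equation}
Choose $J'>J$ with $w_i(a_i)\le\varepsilon$ for $i\ge J'$, and let $a'$ be the part of $a$ on these coordinates. If $|\nu(a')|\ge R$, take $y=a'$. Otherwise,
\[
 \sum_{J\le i<J'}|\nu|(\iota_i(x_i))\ge|\nu(a\setminus a')|>4R/c.
\]
The measure $z\mapsto\nu(\iota_i(z\wedge x_i))$ on $\B_i$ has norm $|\nu|(\iota_i(x_i))$. For $J\le i<J'$, we can therefore choose $z_i\in\B_i$ with
\[
 w_i(z_i)\le\varepsilon,\qquad
 |\nu(\iota_i(z_i\wedge x_i))|\ge\frac c2\,|\nu|(\iota_i(x_i)).
\]
These absolute values have sum greater than $2R$, so the terms of one sign contribute at least $R$. The join $y$ of the corresponding elements $\iota_i(z_i\wedge x_i)$ satisfies \eqref{eq:hump}.

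Now $w_i(x'_i\setminus y_i)\le3\varepsilon$ for all $i$, and $|\nu(x'\setminus y)|\ge R-|\nu(x')|\ge j$. One of $y$ and $x'\setminus y$ is unbounded. Let $h$ be the other one.
\end{proof}

\begin{theorem}[Null sums]\label{thm:sum}
The null sum of a uniformly norming sequence of weighted algebras with the Nikod\'ym property has the Nikod\'ym property.
\end{theorem}
\begin{proof}
If $\M$ is not norm bounded, then $x^1=1$ is unbounded. Apply Lemma~\ref{lem:reflection} recursively to $x^j$ and $j$, obtaining $h^j$ and $\nu_j$, and put $x^{j+1}=x^j\setminus h^j$. The $h^j$ satisfy the hypotheses of Lemma~\ref{lem:summation}, whereas $|\nu_j(h^j)|\ge j$.
\end{proof}

\section{Bounded independence and the finite laws}\label{sec:laws}

Lemma~\ref{lem:norming} requires approximation in the supremum norm, which the law of large numbers does not provide. It becomes available when only boundedly many variables at a time have to be independent. Results of this kind are known; see~\cite{AGM,BHLV}. We include a proof of the form needed here.

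\begin{lemma}[Bounded independence with sure concentration]\label{lem:independence}
Let $(Y,P)$ be a probability space, let $E$ be an event with $p=P(E)\in(0,1)$, and let $m\in\N$ and $\delta>0$. For every sufficiently large $N$ there is a probability measure on $Y^N$ under which any $m$ coordinates are independent with law $P$, and almost surely
\begin{equation}\label{eq:concentration}
 \Bigl|\frac1N\sum_{i=1}^N\one_E(y_i)-p\Bigr|\le\delta.
\end{equation}
\end{lemma}
\begin{proof}
In $L^2(P^{\otimes N})$, let $H$ be the span of the orthonormal functions
\[
 \chi_I=\prod_{i\in I}\frac{\one_E(y_i)-p}{\sqrt{p(1-p)}}\qquad(|I|\le m),
\]
and let $\operatorname{pr}_H$ be the orthogonal projection onto $H$. There are at most $(N+1)^m$ such functions, and their supremum norms are bounded independently of $N$. Thus $\|f\|_\infty\le L_N\|f\|_2$ on $H$, where $L_N\ge1$ grows polynomially in $N$.

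Let $G$ be the event \eqref{eq:concentration}. By Hoeffding's inequality, its complement has probability $\gamma_N\le2\exp(-2\delta^2N)$. The operator $Tf=\operatorname{pr}_H(\one_{G^c}f)$ on $H$ has norm at most $\theta_N=L_N\sqrt{\gamma_N}$, and $L_N\theta_N\to0$. For large $N$, the function $f=\sum_{j\ge0}T^j1$ therefore satisfies
\[
 \|f-1\|_\infty\le\frac{L_N\theta_N}{1-\theta_N}<1,\qquad
 \operatorname{pr}_H(\one_Gf)=f-Tf=1.
\]
So $\one_Gf\ge0$, and $\int g\one_Gf\,dP^{\otimes N}=\int g\,dP^{\otimes N}$ for every $g\in H$. The same identity holds for every bounded measurable $g$ depending on $m$ coordinates. Indeed, $\one_Gf$ is a function of the indicators $\one_E(y_i)$, and the conditional expectation of $g$ given these indicators belongs to $H$. The density $\one_Gf$ defines the required measure.
\end{proof}

Fix $n\in\N$ until the end of Section~\ref{sec:block}.

\begin{definition}[Cell spaces]\label{def:cell}
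For $j\in\N$, put $I_j=\{2^{-j}l/n:0\le l\le n\}$. Lagrange interpolation gives a signed measure $\kappa_j$ on these $n+1$ points such that $\int q\,d\kappa_j=q(1)$ for every polynomial $q$ of degree at most $n$. In particular,
\begin{equation}\label{eq:extrapolation}
 \kappa_j(I_j)=1,\qquad\int(1-t)^p\,d\kappa_j(t)=0\quad(1\le p\le n).
\end{equation}
The \emph{cell space of depth $d\in\N$} is $Y_d=\{0,1\}\times I_1\times\cdots\times I_d$, with points $(b,t_1,\ldots,t_d)$. Let $\pi_d$ be its uniform probability measure, and put
\[
 \sigma_d=(\delta_1-\delta_0)\otimes\kappa_1\otimes\cdots\otimes\kappa_d,
\]
where $\delta_0,\delta_1$ are point masses. Fix $\varepsilon_d\in(0,1/2)$ such that both measures $\pi_d\pm\varepsilon_d\sigma_d$ are positive.
\end{definition}

Since $\sigma_d(Y_d)=0$ and $\sigma_d\{b=1\}=1$, these are probability measures, and they give $\{b=1\}$ probability $1/2\pm\varepsilon_d$. Lemma~\ref{lem:independence} now supplies the following laws.

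\begin{definition}[Batch laws and the threshold law]\label{def:laws}
For each $d$, fix $N_d\ge n2^d$ and probability measures $Q_d^+,Q_d^-$ on $Y_d^{N_d}$ such that, under $Q_d^\pm$, any $n2^d$ coordinates are independent with law $\pi_d\pm\varepsilon_d\sigma_d$, and almost surely
\begin{equation}\label{eq:batch}
 \Bigl|\frac1{N_d}\sum_{i=1}^{N_d}b_i-\Bigl(\frac12\pm\varepsilon_d\Bigr)\Bigr|\le\frac{\varepsilon_d}4.
\end{equation}
Fix also $M\ge n$ and a probability measure $\Lambda$ on $[0,1]^M$ under which any $n$ coordinates are independent and uniform, and almost surely at most $M/8$ coordinates lie in $[15/16,1]$.
\end{definition}

\begin{remark*}[Role of the parameters]
By \eqref{eq:batch}, the average of the bits reveals whether a batch was drawn from $Q_d^+$ or from $Q_d^-$. An event which reads only $b,t_{j+1},\ldots,t_d$ in some cell will be thinned at random by the factor $1-t_j$. This changes it very little, but by \eqref{eq:extrapolation} it removes the contribution of $\sigma_d$. The thinned event reads $t_j$, so it can in turn be thinned by $1-t_{j-1}$.
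\end{remark*}

\section{The block algebra and its shares}\label{sec:block}

The following theorem is the main ingredient of the counterexample.

\begin{theorem}[Block algebra]\label{thm:block}
For every $n\in\N$ there are a Boolean algebra $\B$ of cardinality at most $\cc=2^{\aleph_0}$ with the Nikod\'ym property, a weight $w$ on $\B$, a subset $\G\subseteq\B$, a measure $\mu\in\ba(\B)$ of norm one, and $M\in\N$ with the following properties.
\begin{enumerate}
\item[\textnormal{(B1)}] For every $\varepsilon>0$, the set $\{a:w(a)\le\varepsilon\}$ is $c$-norming for some $c>0$.
\item[\textnormal{(B2)}] If $w(a)<\eta\le1/16$, there are $s^1,\ldots,s^M\in\G$ with
\[
 w(s^z)\le2\eta\quad(1\le z\le M),\qquad
 \Bigl\|\one_a-\frac1M\sum_{z=1}^M\one_{s^z}\Bigr\|_\infty\le\frac18.
\]
\item[\textnormal{(B3)}] The measure $\mu$ vanishes on every subalgebra generated by at most $n$ members of $\G$.
\end{enumerate}
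\end{theorem}

We first construct the objects and then verify the three properties in turn. The integer $M$ is that of Definition~\ref{def:laws}.

\subsection{The probability space and its weight}

\begin{definition}[Cells, profiles and coordinates]\label{def:profiles}
Regard $\cc$ as an initial ordinal, and fix a map $d:\cc\to\N$ each of whose fibres has cardinality $\cc$. A \emph{cell} is a pair $u=(\alpha,i)$ with $\alpha<\cc$ and $1\le i\le N_{d(\alpha)}$. Its \emph{stage} is $\alpha$ and its \emph{depth} is $d(u)=d(\alpha)$.

A \emph{profile} is an integer-valued function $e$ on a nonempty finite set of cells, with $0\le e(u)\le d(u)$. Its stage is the largest stage of a cell in its domain, and its \emph{size} is
\[
 |e|=\sum_{u\in\dom e}2^{-e(u)}.
\]
Put
\[
 \Omega=\{-1,1\}\times\prod_{u\text{ a cell}}Y_{d(u)}\times\prod_{e\text{ a profile}}[0,1]^M,
\]
with coordinates $r$, $y_u=(b_u,t_{u,1},\ldots,t_{u,d(u)})$ and $V_e=(V_{e,1},\ldots,V_{e,M})$. The coordinates $y_u$ and $V_e$ have the stages of $u$ and $e$. For $\alpha\le\cc$, let $\Sigma_\alpha$ be the $\sigma$-algebra generated by $r$ and the coordinates of stage less than $\alpha$. Write $\Sigma=\Sigma_\cc$.
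\end{definition}

The $\sigma$-algebra $\Sigma$ has cardinality $\cc$. Each of its members depends on countably many coordinates, and hence belongs to some $\Sigma_\alpha$ with $\alpha<\cc$, because $\cc$ has uncountable cofinality. Every fibre of $d$ has $\cc$ elements above this $\alpha$. A recursion of length $\cc$ therefore assigns distinct stages to the pairs in $\Sigma\times\N$, and gives sets $C_\alpha\in\Sigma_\alpha$, $\alpha<\cc$, such that
\begin{equation}\label{eq:bookkeeping}
 \{(C_\alpha,d(\alpha)):\alpha<\cc\}=\Sigma\times\N.
\end{equation}
At unassigned stages we take $C_\alpha=\varnothing$.

We define a probability measure $P$ on $\Sigma_\alpha$ by recursion on $\alpha\le\cc$. On $\Sigma_0$, the sign $r$ is uniform. The passage from $\Sigma_\alpha$ to $\Sigma_{\alpha+1}$ has two steps.
\begin{enumerate}
\item Conditionally on $\Sigma_\alpha$, the coordinates $y_u$ of stage $\alpha$ have joint law $Q^+_{d(\alpha)}$ on $C_\alpha$ and $Q^-_{d(\alpha)}$ outside $C_\alpha$.
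\item The coordinates $V_e$ of stage $\alpha$ have law $\Lambda$, and are independent of each other and of all coordinates introduced before them.
\end{enumerate}
At a limit ordinal, the finite-dimensional distributions already defined are consistent. All coordinate spaces are compact and metrizable, so Kolmogorov's extension theorem gives a unique measure with these distributions. It extends the preceding measures.

Let $\B$ be the quotient of $\Sigma$ by the $P$-null sets. It has the Nikod\'ym property and cardinality at most $\cc$. The norm of $S(\B)$ is the essential supremum norm. The measure $\mu(A)=\int_Ar\,dP$ is defined on $\B$, has norm one, and satisfies $\mu(1)=0$.

\begin{definition}[Readable events and weight]\label{def:readable}
For profiles $e',e$, write $e'\succ e$ if $\dom e'\subseteq\dom e$ and $e'(u)>e(u)$ for all $u\in\dom e'$. Let $\Sigma(e)$ be the $\sigma$-algebra generated by
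\[
 b_u\quad(u\in\dom e),\qquad
 t_{u,j}\quad(u\in\dom e,\ e(u)<j\le d(u)),\qquad
 V_{e'}\quad(e'\succ e).
\]
For $a\in\B$, put
\[
 w(a)=\inf\bigl(\{1\}\cup\{|e|:a\text{ has a representative in }\Sigma(e)\}\bigr).
\]
\end{definition}

Directly from the definition,
\begin{equation}\label{eq:monotone}
 \dom e\subseteq\dom f\ \text{ and }\ f\le e\text{ on }\dom e
 \quad\Longrightarrow\quad\Sigma(e)\subseteq\Sigma(f).
\end{equation}

\begin{lemma}[Events of small weight]\label{lem:B1}
The map $w$ is a weight and satisfies \textnormal{(B1)}.
\end{lemma}
\begin{proof}
There are profiles of arbitrarily small size, so $w(0)=0$. Each $\Sigma(e)$ is closed under complements. Given profiles $e,e'$, let $f$ be defined on $\dom e\cup\dom e'$ by taking the least available value at each cell. Then $|f|\le|e|+|e'|$, and $\Sigma(f)$ contains $\Sigma(e)$ and $\Sigma(e')$ by \eqref{eq:monotone}. This proves subadditivity.

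Given $\varepsilon>0$, choose $d$ with $2^{-d}\le\varepsilon$. For a cell $u$ of depth $d$, the profile $u\mapsto d$ shows that $\{b_u=1\}$ has weight at most $\varepsilon$. Let $A\in\Sigma$. By \eqref{eq:bookkeeping}, there is $\alpha$ with $C_\alpha=A$ and $d(\alpha)=d$. By \eqref{eq:batch}, almost surely
\[
 \Bigl|\one_A-\frac1{2\varepsilon_d}
 \Bigl(\frac1{N_d}\sum_{i=1}^{N_d}b_{(\alpha,i)}-\frac12+\varepsilon_d\Bigr)\Bigr|\le\frac18.
\]
The approximating function is a linear combination of $\one_\Omega$ and the indicators $b_{(\alpha,i)}$, and its coefficients have absolute sum at most $1/\varepsilon_d$. Apply Lemma~\ref{lem:norming}.
\end{proof}

\subsection{Shares and cancellation}

\begin{definition}[Shares]\label{def:shares}
Let $e$ be a profile with $|e|\le1/16$. Then $e(u)\ge4$ on its domain, and we put
\[
 g_e=\prod_{u\in\dom e}\bigl(1-t_{u,e(u)}\bigr).
\]
A \emph{share} is an event
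\[
 A\cap\{V_{e,z}<g_e\},\qquad|e|\le\tfrac1{16},\quad A\in\Sigma(e),\quad1\le z\le M.
\]
Let $\G\subseteq\B$ be the set of classes of shares.
\end{definition}

\begin{lemma}[Approximation by shares]\label{lem:B2}
Property \textnormal{(B2)} holds.
\end{lemma}
\begin{proof}
Choose a representative $A\in\Sigma(e)$ of $a$ with $|e|<\eta$, and put $S^z=A\cap\{V_{e,z}<g_e\}$. The profile $e-1$ has size $2|e|$. Its $\sigma$-algebra contains $\Sigma(e)$ and makes every $t_{u,e(u)}$ measurable. It also makes $V_e$ measurable, since $e\succ e-1$. Hence $w(S^z)\le2\eta$.

Since $0\le t_{u,j}\le2^{-j}$, we have $1\ge g_e\ge1-|e|\ge15/16$. By the choice of $\Lambda$, almost every point of $A$ belongs to at least $7M/8$ of the sets $S^z$. No point outside $A$ belongs to any of them.
\end{proof}

For the next two lemmas, fix $1\le q\le n$ and shares $S_i=A_i\cap\{V_{e_i,z_i}<g_{e_i}\}$, $1\le i\le q$. Put
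\[
 \Pi=\prod_{i=1}^q\one_{S_i},\qquad F=\bigcup_{i=1}^q\dom e_i.
\]
The function $\Pi$ depends only on finitely many coordinates, namely the $y_u$ with $u\in F$ and the $V_e$ with $\dom e\subseteq F$. The integrations below are taken with all other coordinates held fixed, and they commute by Fubini's theorem.

\begin{lemma}[Cancellation in one cell]\label{lem:cancel}
Let $u\in F$. Integrate $\Pi$ against $\Lambda$ in every coordinate $V_e$ with $u\in\dom e$, and against $\sigma_{d(u)}$ in $y_u$. The result is identically zero.
\end{lemma}
\begin{proof}
Put
\[
 j=\min\{e_i(u):u\in\dom e_i\},\qquad I=\{i:u\in\dom e_i,\ e_i(u)=j\}.
\]
We record three facts.
\begin{enumerate}
\item No $A_l$ depends on $t_{u,j}$. Such dependence would require $u\in\dom e_l$ and $e_l(u)<j$.
\item No $A_l$ depends on $V_{e_i}$ for $i\in I$. Such dependence would require $e_i\succ e_l$, which again gives $u\in\dom e_l$ and $e_l(u)<j$.
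\item If $l\notin I$, then $g_{e_l}$ does not depend on $t_{u,j}$, and $e_l\ne e_i$ for all $i\in I$.
\end{enumerate}
Thus $t_{u,j}$ and the coordinates $V_{e_i}$, $i\in I$, enter $\Pi$ only through the factor
\[
 \prod_{(e,z)\in Z}\one_{\{V_{e,z}<g_e\}},\qquad Z=\{(e_i,z_i):i\in I\}.
\]
Put $p=|Z|$, so that $1\le p\le n$. Under the product of the laws $\Lambda$, the $p$ variables $V_{e,z}$ are independent and uniform. Integration replaces the displayed factor by $\prod_{(e,z)\in Z}g_e$. Each $g_e$ here is $1-t_{u,j}$ times a function not depending on $t_{u,j}$.

After all the prescribed integrations against $\Lambda$, we therefore have $(1-t_{u,j})^p$ times a function not depending on $t_{u,j}$. The product measure $\sigma_{d(u)}$ has the factor $\kappa_j$ in this variable, and \eqref{eq:extrapolation} gives zero.
\end{proof}

\begin{lemma}[Independence from the sign]\label{lem:B3}
One has $\int r\,\Pi\,dP=0$.
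\end{lemma}
\begin{proof}
For $\alpha<\cc$, let $\Pi_\alpha$ be obtained by integrating $\Pi$ in all coordinates of stage at least $\alpha$, using $\pi_{d(u)}$ for $y_u$ and $\Lambda$ for $V_e$. It is $\Sigma_\alpha$-measurable. Let $\alpha_1<\cdots<\alpha_k$ be the stages of the cells in $F$. Every coordinate on which $\Pi$ depends has one of these stages. Hence
\begin{equation}\label{eq:stages}
 \Pi_{\alpha_k+1}=\Pi,\qquad
 \Pi_{\alpha_l+1}=\Pi_{\alpha_{l+1}}\quad(l<k),\qquad
 \Pi_{\alpha_1}\text{ is constant}.
\end{equation}
We show that, for $\alpha\in\{\alpha_1,\ldots,\alpha_k\}$,
\begin{equation}\label{eq:conditional}
 \mathbb E_P(\Pi_{\alpha+1}\mid\Sigma_\alpha)=\Pi_\alpha.
\end{equation}

Put $d=d(\alpha)$, and let $F_\alpha$ be the set of cells in $F$ of stage $\alpha$. Each such cell contributes at least $2^{-d}$ to the size of some $e_i$. Thus $|F_\alpha|\le n2^d$. Let $\Psi$ be the integral of $\Pi_{\alpha+1}$ against $\Lambda$ in the coordinates $V_e$ of stage $\alpha$. By the construction of $P$ and Definition~\ref{def:laws}, the left side of \eqref{eq:conditional} is
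\begin{equation}\label{eq:expand}
 \int\Psi\;d\bigotimes_{u\in F_\alpha}(\pi_d\pm\varepsilon_d\sigma_d)(y_u),
\end{equation}
with the sign $+$ on $C_\alpha$ and $-$ elsewhere.

If $u\in F_\alpha$, every profile whose domain contains $u$ has stage at least $\alpha$. The corresponding coordinates $V_e$ have therefore all been integrated in $\Psi$, and Lemma~\ref{lem:cancel} gives $\int\Psi\,d\sigma_d(y_u)=0$ identically. Expand the product in \eqref{eq:expand}. Every term containing a factor $\sigma_d$ vanishes, and the remaining term is $\Pi_\alpha$. This proves \eqref{eq:conditional}.

The sign $r$ is measurable for every $\Sigma_\alpha$. Applying \eqref{eq:conditional} and \eqref{eq:stages} successively from $\alpha_k$ down to $\alpha_1$, we obtain $\int r\,\Pi\,dP=\int r\,\Pi_{\alpha_1}\,dP=0$.
\end{proof}

\begin{proof}[Completion of Theorem~\ref{thm:block}]
Lemmas~\ref{lem:B1} and~\ref{lem:B2} give (B1) and (B2). The indicator of any element of the subalgebra generated by at most $n$ shares is a linear combination of $\one_\Omega$ and products of at most $n$ of their indicators. Lemma~\ref{lem:B3} and $\mu(1)=0$ give (B3).
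\end{proof}

\section{Row algebras and the row-finite counterexample}\label{sec:main}

For each $n\in\N$, let $\B_n,w_n,\G_n,\mu_n,M_n$ be given by Theorem~\ref{thm:block}.

\begin{definition}[Row algebras]\label{def:row}
Let $\R_n$ be the null sum of the constant sequence $(\B_n,w_n)$. Thus
\[
 \R_n=\{(a_k)\in\B_n^{\N}:w_n(a_k)\to0\text{ as }k\to\infty\}.
\]
For $a\in\R_n$, let $\ell_n(a)$ be the least integer $\ell\ge0$ such that, for all but finitely many $k$, the element $a_k$ lies in a subalgebra generated by at most $\ell$ members of $\G_n$. These members may depend on $k$. If there is no such integer, put $\ell_n(a)=\infty$. Finally, put
\[
 v_n(a)=\min\{1,\ell_n(a)/n\}.
\]
\end{definition}

\begin{proposition}[Properties of a row]\label{prop:row}
The algebra $\R_n$ has the Nikod\'ym property, and $v_n$ is a weight on it. The set $\{a\in\R_n:\ell_n(a)\le1\}$ is $3/8$-norming. If $\ell_n(a)\le n$, then $\mu_n(a_k)=0$ for all but finitely many $k$.
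\end{proposition}
\begin{proof}
By (B1), the constant sequence $(\B_n,w_n)$ is uniformly norming, so Theorem~\ref{thm:sum} applies. The function $\ell_n$ vanishes at $0$, is invariant under complements, and is subadditive on meets. Hence $v_n$ is a weight. The last assertion follows from (B3).

For the norming assertion, let $a\in\R_n$. Choose $\eta_k\to0$ with $w_n(a_k)<\eta_k$. When $\eta_k\le1/16$, take $s^1_k,\ldots,s^{M_n}_k\in\G_n$ from (B2). For the finitely many other $k$, put $s^z_k=a_k$. Then $w_n(s^z_k)\le2\eta_k$, so $s^z=(s^z_k)_k$ belongs to $\R_n$, and $\ell_n(s^z)\le1$.

The function
\[
 \one_a-\frac1{M_n}\sum_{z=1}^{M_n}\one_{s^z}\in S(\R_n)
\]
is constant on each atom of the finite subalgebra generated by $a$ and the $s^z$. Such an atom has a nonzero coordinate $k$. The value on that atom is therefore also a value of $\one_{a_k}-M_n^{-1}\sum_z\one_{s^z_k}$, and has modulus at most $1/8$. Apply Lemma~\ref{lem:norming} with $K=1$.
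\end{proof}

This argument covers the measures on $\R_n$ that vanish on every single coordinate because $M_n$ does not depend on $k$. Its constant $3/8$ does not depend on $n$, which allows us to form a second null sum.

\begin{theorem}[Negative answer to Valdivia's question]\label{thm:main}
There are a Boolean algebra $\A$ of cardinality $\cc$ with the Nikod\'ym property and measures $\mu_{n,k}\in\ba(\A)$ of norm one, $n,k\in\N$, such that for every $a\in\A$,
\begin{equation}\label{eq:rowfinite}
 \{k:\mu_{n,k}(a)\ne0\}\text{ is finite for all but finitely many }n.
\end{equation}
The algebra $\A$ does not have the strong Nikod\'ym property.
\end{theorem}
\begin{proof}
Let $\A$ be the null sum of the sequence $(\R_n,v_n)$. It contains every sequence of zeros and ones and lies in a countable product of sets of cardinality at most $\cc$, so $|\A|=\cc$. If $n\ge1/\varepsilon$, then $\{v_n\le\varepsilon\}$ contains $\{\ell_n\le1\}$ and is $3/8$-norming. The sequence is thus uniformly norming, and $\A$ has the Nikod\'ym property by Proposition~\ref{prop:row} and Theorem~\ref{thm:sum}.

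Write $a=(a_n)_n$ with $a_n=(a_{n,k})_k$, and put
\[
 \mu_{n,k}(a)=\mu_n(a_{n,k}).
\]
The map $a\mapsto a_{n,k}$ is a homomorphism of $\A$ onto $\B_n$, so $\|\mu_{n,k}\|=1$. For $a\in\A$ we have $v_n(a_n)\to0$, and hence $\ell_n(a_n)<n$ for all but finitely many $n$. Proposition~\ref{prop:row} gives \eqref{eq:rowfinite}.

Now put
\begin{equation}\label{eq:covering}
 \A_m=\bigl\{a\in\A:\{k:\mu_{n,k}(a)\ne0\}\text{ is finite for every }n\ge m\bigr\}.
\end{equation}
These sets increase, and their union is $\A$ by \eqref{eq:rowfinite}. For fixed $m$, the sequence $(k\mu_{m,k})_k$ is eventually zero at each element of $\A_m$, while $\|k\mu_{m,k}\|=k$. Thus no $\A_m$ is a Nikod\'ym set.
\end{proof}

\section{Explicit corollaries}\label{sec:cor}

Throughout this section, $\A$, $\mu_{n,k}$ and $\A_m$ are those constructed in the proof of Theorem~\ref{thm:main}. A normed space is \emph{barrelled} if every pointwise bounded subset of its dual is norm bounded. It is \emph{suprabarrelled} if every increasing sequence of subspaces covering it has a term which is dense and barrelled. The simple functions on a $\sigma$-algebra form a suprabarrelled space~\cite{V79}.

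\begin{corollary}[Barrelled spaces of simple functions]\label{cor:barrelled}
The space $S(\A)$ is barrelled and is the union of an increasing sequence of dense subspaces, none of which is barrelled. In particular, it is not suprabarrelled. Moreover, $\lim_k\mu_{n,k}(a)=0$ for every $n\in\N$ and $a\in\A$.
\end{corollary}
\begin{proof}
Barrelledness of $S(\A)$ restates the Nikod\'ym property. Let $E_m$ be the span of the indicators of the elements of $\A_m$. These subspaces increase and cover $S(\A)$.

An element $a\in\A_m$ is the disjoint join of the elements $\iota_n(a_n)$, $n<m$, and an element of $\A_1$. By Proposition~\ref{prop:row}, the indicator of $\iota_n(a_n)$ lies in the closed span of the indicators of the elements $\iota_n(s)$ with $\ell_n(s)\le1$, and these elements belong to $\A_1$. Hence $E_1$ is dense.

It follows that $k\mu_{m,k}$ has norm $k$ on $E_m$. This sequence is pointwise bounded on $E_m$, so $E_m$ is not barrelled. Finally, the bounded sequence $(\mu_{n,k})_k$ tends to zero pointwise on the dense subspace $E_1$, and therefore on $S(\A)$.
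\end{proof}

On a $\sigma$-algebra, a bounded additive measure with values in an (LF)-space takes its values in one of the defining Fr\'echet spaces~\cite{V79}. The Nikod\'ym property alone does not give this conclusion.

\begin{corollary}[Failure of localization]\label{cor:LF}
Let $X$ be the locally convex inductive limit of the Fr\'echet spaces
\[
 X_m=\prod_{n<m}c_0\times\prod_{n\ge m}\ell^1.
\]
Then $X$ is metrizable, and $T(a)=\bigl((\mu_{n,k}(a))_k\bigr)_n$ defines a bounded finitely additive measure $T:\A\to X$ whose range is contained in no $X_m$.
\end{corollary}
\begin{proof}
The inclusion $X\to c_0^{\N}$ is continuous. Conversely, let $p$ be a continuous seminorm on $X$. By continuity on $X_1$, there is $m$ such that $p$ vanishes on $\{x\in X_1:x_n=0\text{ for }n<m\}$. For each $l$, this subspace is dense in $\{x\in X_l:x_n=0\text{ for }n<m\}$, so $p$ vanishes there as well. Continuity on $X_m$ now gives a constant $C$ with
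\[
 p(x)=p(x_1,\ldots,x_{m-1},0,\ldots)\le C\sum_{n<m}\|x_n\|_\infty\qquad(x\in X).
\]
Thus $X$ carries the metrizable topology induced by $c_0^{\N}$.

Corollary~\ref{cor:barrelled} and \eqref{eq:rowfinite} show that $T(a)\in X$. The range is bounded because $|\mu_{n,k}(a)|\le1$. If it were contained in $X_m$, the measures $\sum_{k\le K}\mu_{m,k}$, $K\in\N$, would be pointwise bounded on $\A$. Their summands are concentrated on disjoint elements of $\A$, so their norms equal $K$. This contradicts the Nikod\'ym property.
\end{proof}

\section{Scope of the results}\label{sec:scope}

Theorem~\ref{thm:main} separates the Nikod\'ym property from the strong Nikod\'ym property in ZFC, and hence also from the web property of~\cite{KLP,LMM}, which implies the strong one. Passing to real and imaginary parts shows that the same algebra serves for complex measures. We do not decide whether the strong property implies the web property.

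The algebra constructed here does not have the Grothendieck property. By Corollary~\ref{cor:barrelled}, the sequence $(\mu_{1,k})_k$ is weak$^*$ null on the completion of $S(\A)$. It is not weakly null, since its terms have norm one and are concentrated on disjoint elements. The version of Valdivia's question for algebras having both the Nikod\'ym and the Grothendieck property would therefore need a different argument.

\end{document}
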